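\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\mni}{\medskip\noindent}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ev}{ev}

\title[A Short Proof of Weak Approximation]
{A Short Proof of Weak Approximation for Fano Complete Intersections
  in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  For complete intersections of Fano index $\geq 2$ over the function
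  field of a curve, in characteristic larger than all the degrees,
  Starr, Tian and Zong proved weak approximation at the places of
  strong potentially good reduction.  We give a short proof from
  textbook results.  Free lines come from B\'ezout's theorem, jets are
  prescribed by deforming a comb with one nonreduced tooth, and
  equivariant rational curves come from orbits of $\Gm$.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results} \label{sec-int}

\mni
Weak approximation asks for a section of a fibration with finitely
many prescribed Taylor polynomials.  We first fix the terminology;
readers who know it may go directly to Theorem \ref{thm-WA}.

\mni
Throughout, $k$ is an algebraically closed field of characteristic
$p$.  A \textbf{complete intersection of type} $(d_1,\dots,d_c)$ in
$\PP^n$ is a subscheme of codimension $c$ defined by forms
$g_1,\dots,g_c$ of these degrees.  Its \textbf{Fano index} is
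$n+1-\sum d_i$.  Our standing hypothesis is
\begin{equation} \label{eq-hyp}
  d_1+\dots+d_c\leq n-1, \qquad p>\max(d_1,\dots,d_c). \tag{$*$}
\end{equation}
It is unaffected by discarding linear equations and lowering $n$
accordingly.  A smooth complete intersection of dimension $\leq 2$
satisfying \eqref{eq-hyp} is a linear space or a quadric surface.

\subsection{Places of Potentially Good Reduction}

\mni
Let $B$ be a smooth, affine, connected $k$-curve with function field
$F$, and let $X_B$ be a flat, projective $B$-scheme with generic fiber
$X$.  For a closed point $b$ with uniformizer $t$, the completion of
$F$ is $F_b=k((t))$.  Its tame Galois extensions are the fields
$k((\tau))$ with $\tau^r=t$ and $p\nmid r$.  The place $b$ has
\textbf{strong potentially good reduction as a complete intersection}
if, for some such $r$, the base change $X_{k((\tau))}$ is the generic
fiber of a smooth complete intersection $X'$ over $k[[\tau]]$, and the
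action of the Galois group extends to $X'$.

\begin{thm}[Weak Approximation, {\cite[Theorem 1.1]{STZ}}]
  \label{thm-WA}
  Let $X_B\subset \PP^n_B$ be a $B$-flat complete intersection
  satisfying \eqref{eq-hyp}.  Let $b_1,\dots,b_\delta$ be distinct
  places of strong potentially good reduction as a complete
  intersection.  Given $e\geq 0$ and points
  $\wh{s}_i\in X_B(\wh{\OO}_{B,b_i})$, there is a section of
  $X_B\to B$ congruent to $\wh{s}_i$ modulo
  $\wh{\mathfrak{m}}_{B,b_i}^{\,e+1}$ for every $i$.
\end{thm}

\mni
The proof of Starr, Tian and Zong has three stages.  Free lines are
found by counting lines in characteristic $0$ and specializing
families of stable maps.  A theorem of Tian \cite{Tian} then gives
very free curves.  Finally, two theorems of Tian and Zong \cite{TZ}
give weak approximation.  Starr and Tian \cite{ST} later streamlined
the second stage and extended the theorem, keeping the other two
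stages.  Here we replace the first and third stages by shorter
arguments, and we include the second.  No result of these four papers
is assumed.

\subsection{Free and Very Free Curves}

\mni
A nonconstant morphism $f$ from $\PP^1$ to a smooth variety $Y$ is
\textbf{free} if $f^*T_Y$ is globally generated, and \textbf{very
  free} if $f^*T_Y$ is ample.

\begin{thm}[Very Free Curves, {\cite[Theorem 1.7]{STZ}}]
  \label{thm-SRC}
  A smooth complete intersection $Y\subset\PP^n_k$ satisfying
  \eqref{eq-hyp} contains a free line and a very free curve.
\end{thm}

\mni
As in \cite{STZ}, the reason for the free line is that $p$ does not
divide $\prod d_i!$, the degree of the classical equations for lines
through a point, cf.\ \cite{Roj}.  We apply B\'ezout's theorem to
these equations directly over the field $k(Y)$.  It does not matter
whether they meet properly, so there is no need to lift or to
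specialize.  This takes two paragraphs, Lemma \ref{lem-bezout} and
Proposition \ref{prop-line}, and they replace everything that
Sections 3 and 4 of \cite{STZ} contribute to Theorem \ref{thm-WA}.
For more recent work on free lines in hypersurfaces, see \cite{BMR}.

\subsection{Combs and Equivariant Curves}

\mni
Hassett and Tschinkel \cite{HT}, followed by Tian and Zong, prescribe
a jet one order at a time on iterated blowings up, adding auxiliary
teeth to remove obstructions.  Proposition \ref{prop-comb} does this
with a single deformation.  We attach to a section one very free
tooth, thickened to order $N$.  The resulting comb moves in a linear
system whose dimension grows with $N$, while the obstruction space is
independent of $N$.  So the obstructions can simply be left in place.
Counting parameters against a bounded obstruction space is the method
of Koll\'ar, Miyaoka and Mori, \cite{KMM}, \cite[II.7.9]{K}.  The
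closest earlier construction is that of Roth and Starr \cite{RS}, who,
using an idea of Hassett, deform possibly nonreduced ``comb-like
curves'' after adding many further teeth.

\mni
Following Tian and Zong, we treat potentially good reduction by
working equivariantly on a cyclic cover.  From now on
$\Gamma=\mu_r(k)$ with $p\nmid r$, and $\Gamma$ acts on $\PP^1$ by
$u\mapsto\gamma u$.

\begin{thm}[Joining Fixed Points] \label{thm-fixed}
  Let $\Gamma$ act on a smooth complete intersection
  $Y\subset \PP^n_k$ of dimension $\geq 3$ satisfying \eqref{eq-hyp}.
  For all fixed points $x$ and $y$, there is an equivariant very free
  $f:\PP^1\to Y$ with $f(0)=x$ and $f(\infty)=y$.
\end{thm}

\mni
Tian and Zong prove this for all smooth projective varieties with a
very free curve.  They use twisted stable maps and a degeneration of
branched covers modeled on \cite{GHS}.  For complete intersections it
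suffices to count equations: the $\Gm$-orbits contained in $Y$, for a
suitable action on $\PP^n$, fill a connected set.  A similar appeal to
connectedness occurs in \cite[Section 6]{TZ1}.

\begin{rmk}
  We do not revisit the results of \cite{STZ} and \cite{ST} on Fano
  index $1$ or on closed fibers that are not complete intersections.
  According to \cite[Section 2.1]{CT}, Starr and Tian have in
  preparation a proof of weak approximation at all places for
  separably rationally connected varieties.  We have not seen that
  work.
\end{rmk}

\subsection{Standard Results}

\mni
Besides B\'ezout's theorem and Tsen's theorem ($X(F)\neq\emptyset$
when $\sum d_i\leq n$), we quote the following.
\begin{enumerate}
\item[(A)] A smooth Fano complete intersection $Y$ of dimension
  $\geq 3$ has $\Pic(Y)=\ZZ\cdot\OO(1)$, \cite[XII.3.7]{SGA2}, and
  $H^0(Y,\Omega^q_Y)=0$ for $q>0$, \cite[XI.1.5]{SGA7}.
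\item[(B)] On an irreducible closed subset $W\subset\PP^n_k$, the
  common zero set of fewer than $\dim W$ forms of positive degree is
  connected, \cite[XIII.2]{SGA2}, \cite[Theorem 2.1]{FL}.
\item[(C)] Let $Y$ be smooth, projective and connected.  Evaluation
  $\Hom(\PP^1,Y)\to Y$ at $0$ is smooth at free curves, and evaluation
  at $(0,\infty)$ is smooth at very free curves.  Two free curves
  glued at a point deform to a free curve.  If $Y$ has a very free
  curve, then it has one through every point.  See
  \cite[II.3.5, II.7.6, IV.3.9]{K}.
\item[(D)] Let $\cX\to C$ be smooth, and let $D\subset D'$ be
  $C$-schemes, with $D$ defined by a square-zero ideal $I$.  The
  obstruction to extending a $C$-morphism $\phi:D\to\cX$ to $D'$ lies
  in $H^1(D,\phi^*T_{\cX/C}\otimes I)$.  If it vanishes, the
  extensions form an affine space under
  $H^0(D,\phi^*T_{\cX/C}\otimes I)$, \cite[III.5]{SGA1}.
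\item[(E)] Let $\cX$ be of finite type over a smooth $k$-curve $C$,
  with smooth generic fiber, and let $s$ be a section.  Blow up the
  points of $s(C)$ where $\cX\to C$ is not smooth, lift $s$, and
  repeat.  After finitely many steps the section lies in the smooth
  locus (N\'eron smoothening, \cite[3.3, Proposition 5]{BLR}).
\end{enumerate}
If the data in (D) are $\Gamma$-equivariant and an extension exists,
then the average of its translates is an equivariant extension, cf.\
\cite[Section 2.1]{TZ}.  We call this \textbf{averaging}.  By the
infinitesimal criterion, it shows that a smooth equivariant morphism
induces a smooth morphism of fixed loci.

\section{Proof of Theorem \ref{thm-SRC}} \label{sec-SRC}

\mni
The first lemma is well known, cf.\ \cite[Chapter 4]{Pf}.

\begin{lem} \label{lem-bezout}
  Over any field $K$, forms $G_1,\dots,G_l$ on $\PP^m_K$ of degrees
  prime to $p$, with $l\leq m$, vanish at a common closed point of
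  degree prime to $p$.
\end{lem}

\begin{proof}
  We construct integral subschemes
  $\PP^m_K=W_0\supset W_1\supset\dots\supset W_m$, with $W_j$ of
  dimension $m-j$ and of degree prime to $p$.  If $j\leq l$ and $G_j$
  does not vanish on $W_{j-1}$, cut $W_{j-1}$ by $G_j$.  Otherwise cut
  it by a linear form that does not vanish on it.  By B\'ezout's
  theorem the resulting cycle has degree prime to $p$.  Hence so does
  one of its components, which we take as $W_j$.  Then $W_m$ is the
  required point.
\end{proof}

\begin{prop} \label{prop-line}
  A smooth complete intersection $Y\subset \PP^n_k$ satisfying
  \eqref{eq-hyp} contains a free line.
\end{prop}

\begin{proof}
  Let $K=k(Y)$, and let $y\in K^{n+1}$ represent the generic point.
  For $v$ in a hyperplane $\PP^{n-1}_K$ not containing $y$, expand
  $$
  g_i(y+uv)=\sum_{j=1}^{d_i}u^jg_{i,j}(v).
  $$
  There are at most $n-1$ forms $g_{i,j}$, and their degrees $j$ are
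  less than $p$.  By Lemma \ref{lem-bezout} they have a common zero
  over an extension $L/K$ of degree prime to $p$.  Such an extension
  is separable.  So the corresponding line spreads out to a family of
  lines $\Phi:\PP^1\times U\to Y$, with $k(U)=L$, such that
  $\Phi(0,-):U\to Y$ is \'etale.  For a line $f=\Phi(-,z)$, the
  tangent vectors to $U$ at $z$ give global sections of $f^*T_Y$ that
  span the fiber at $0$.  Thus $f^*T_Y$ has no negative summand.
\end{proof}

\mni
The next proposition and its proof are due to Starr and Tian
\cite[Theorem 3]{ST}, after \cite{Tian} and Shen \cite{Shen}.  We
include the part that they quote from Shen.

\begin{prop} \label{prop-vf}
  Let $Y$ be a smooth projective variety with $\Pic(Y)\cong\ZZ$ and
  $H^0(Y,\Omega_Y^q)=0$ for all $q>0$.  If $Y$ has a free curve, then
  it has a very free curve.
\end{prop}

\begin{proof}
  For free $f$, the number $h^0(f^*\Omega_Y)$ counts the trivial
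  summands of $f^*\Omega_Y$.  Let $q$ be its least value.  We must
  show that $q=0$.  The free curves attaining $q$ form an open
  subscheme $M\subset\Hom(\PP^1,Y)$.  Evaluation $\ev:M\to Y$ at $0$
  is smooth, with open image $U$.  The values at $0$ of the global
  sections of $f^*\Omega_Y$ form a $q$-dimensional space $W_f$, and
  these spaces form a subbundle of $\ev^*\Omega_Y$.

  Suppose that $f,f'\in M$ and $f(0)=f'(0)$.  On the nodal curve
  obtained by gluing them, the pullback of $\Omega_Y$ has space of
  sections $W_f\cap W_{f'}$.  This curve deforms to a free curve, so
  semicontinuity gives $\dim (W_f\cap W_{f'})\geq q$, that is,
  $W_f=W_{f'}$.  As $M\times_YM$ is reduced, the subbundle descends to
  a subbundle $\cW\subset\Omega_U$.

  Since $M$ is stable under reparametrization, each $f\in M$ maps
  $\PP^1$ into $U$, and $f^*\cW$ is the trivial subbundle spanned by
  $H^0(f^*\Omega_Y)$.  Every prime divisor of $Y$ is ample, hence
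  meets $f(\PP^1)$.  So $Y\setminus U$ has codimension $\geq 2$, and
  $\Pic(U)=\Pic(Y)$.  The line bundle $\det\cW\subset\Omega^q_U$ has
  degree $0$ on $f$, so it is trivial.  It gives a nonzero $q$-form on
  $U$, which extends to $Y$.  Therefore $q=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-SRC}]
  Linear spaces and quadric surfaces have very free curves.  In
  dimension $\geq 3$, combine the two propositions with (A).
\end{proof}

\section{Combs with a Thick Tooth} \label{sec-comb}

\mni
Let $\Gamma$ act faithfully on a smooth, projective, connected curve
$C$.  Let $\cX\to C$ be an equivariant, smooth, quasi-projective
morphism, and write $T=T_{\cX/C}$.  Let $E\subset C$ be an orbit, with
its reduced structure, and let $Z$ be an invariant effective divisor
disjoint from $E$.  Let $s$ be an equivariant section of $\cX$, and
let $\wh{s}$ be an equivariant formal section along $E$.

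\begin{prop}[Thick Tooth] \label{prop-comb}
  Suppose that $f:E\times\PP^1\to\cX$ is an equivariant $C$-morphism
  with $f^*T$ ample, equal to $s$ on $E\times 0$ and to $\wh{s}$ on
  $E\times\infty$.  Then for every $m\geq 1$ there is an equivariant
  section $s'$ with
  $$
  s'|_Z=s|_Z,\qquad s'|_{mE}=\wh{s}|_{mE}.
  $$
  If $C=\PP^1$, then $s'$ can be chosen with $s'^*T$ ample.
\end{prop}

\begin{proof}
  Let $H_N$ be the space of rational functions $h\in H^0(C,\OO(NE))$
  with $h(\gamma x)=\gamma h(x)$ for all $\gamma\in\Gamma$.  By Kummer
  theory, some nonzero rational function satisfies this identity.
  Multiplying it by functions on $C/\Gamma$, Riemann--Roch shows that
  $\dim H_N\to\infty$.  Put $a=h^1(C,s^*T(-Z))$, and fix $N$ with
  $$
  \dim H_N-a>\dim H_m.
  $$

  \mni
  \textbf{The family of curves.}  For $h\in H_N$, the equation $u=h$
  defines an invariant divisor $C_h\subset C\times\PP^1$ in the linear
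  system $|\OO(NE)\boxtimes\OO(1)|$.  These divisors form a flat
  family over $H_N$.  If $P_h$ is the polar divisor of $h$, then
  $$
  C_h=\mathrm{graph}(h)+(NE-P_h)\times\PP^1.
  $$
  In particular $C_0$ is a comb with handle $C\times 0$ and thick
  tooth $NE\times\PP^1$.  Each $C_h$ meets $C\times\infty$ in
  $NE\times\infty$ and maps isomorphically to $C$ near $Z$.  So the
  fixed scheme $NE\sqcup Z$ sits in every $C_h$ as a Cartier divisor,
  with ideal sheaf the restriction of $\OO(-Z)\boxtimes\OO(-1)$.

  \mni
  \textbf{The map from the comb.}  Since $f^*T$ is ample,
  $H^1(E\times\PP^1,f^*T(-2))=0$.  By (D) and averaging, $f$ extends,
  one order at a time, to an equivariant $C$-morphism on
  $NE\times\PP^1$ that equals $s$ on $NE\times 0$ and $\wh{s}$ on
  $NE\times\infty$.  Gluing it to $s$ gives $\phi_0:C_0\to\cX$.

  For a line bundle $A$ on $C$, put
  $\cF_A=\phi_0^*T\otimes(A\boxtimes\OO(-1))$.  The kernel of the
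  restriction of $\cF_A$ to the handle is an iterated extension of $N$
  copies of $f^*T(-2)$.  Hence
  \begin{equation} \label{eq-H1}
    H^1(C_0,\cF_A)=H^1(C,s^*T\otimes A).
  \end{equation}

  \mni
  \textbf{The dimension count.}  Let $M$ be the scheme of pairs
  $(h,\phi)$, where $h\in H_N$ and $\phi:C_h\to\cX$ is an equivariant
  $C$-morphism equal to $\wh{s}$ on $NE$ and to $s$ on $Z$.  It is a
  closed subscheme of a relative $\Hom$ scheme over $H_N$.  Let $v$ be
  the dimension of the tangent space to the fiber of $M\to H_N$ at
  $(0,\phi_0)$.  By (D) and averaging, $H^1(C_0,\cF_{\OO(-Z)})$ is an
  obstruction space for $M$ over $H_N$ at this point, and it has
  dimension $a$ by \eqref{eq-H1}.  So, by the usual count of equations
  \cite[I.2, II.1.7]{K}, $M$ is formally cut out of
  $H_N\times\mathbb{A}^v$ by at most $a$ equations.  Thus $M$ has
  dimension $\geq\dim H_N+v-a$ at $(0,\phi_0)$, while the fiber has
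  dimension $\leq v$ there.  Every neighborhood of $(0,\phi_0)$
  therefore has image of dimension $\geq\dim H_N-a$ in $H_N$, and so
  contains a pair $(h,\phi)$ with $h\notin H_m$.

  Since $E$ is a single orbit, $P_h>mE$.  The graph of $h$ thus
  contains $mE\times\infty$, and the restriction $s'$ of $\phi$ to the
  graph is the required section.

  \mni
  \textbf{Ampleness.}  Let $C=\PP^1$.  At the outset, choose $A$ with
  $H^1(C,s^*T\otimes A)=0$ and increase $m$ so that $m\geq\deg A+2$.
  By \eqref{eq-H1} and semicontinuity, we may choose $(h,\phi)$ with
  $H^1(C_h,\phi^*T\otimes(A\boxtimes\OO(-1)))=0$.  As $C_h$ is a
  curve, this vanishing passes to the restriction to the graph, giving
  $H^1(C,s'^*T\otimes A(-P_h))=0$.  Since $\deg A(-P_h)\leq -2$, the
  bundle $s'^*T$ is ample.
\end{proof}

\section{Proof of Theorem \ref{thm-fixed}} \label{sec-fixed}

\mni
Let $Y$ be as in the theorem.  For $x,y\in Y^\Gamma$, write $x\sim y$
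if some equivariant morphism $s:\PP^1\to Y$, possibly constant, has
$s(0)=x$ and $s(\infty)=y$.  We regard $s$ as a section of
$\cX=\PP^1\times Y$ over $C=\PP^1$.

\begin{lem} \label{lem-equiv}
  If $x\sim y$, then $s$ can be chosen very free.  The relation $\sim$
  is an equivalence relation whose classes are open in $Y^\Gamma$.
\end{lem}

\begin{proof}
  By Theorem \ref{thm-SRC} and (C), there is a very free curve $f_1$
  with $f_1(0)=s(1)$.  Apply Proposition \ref{prop-comb} with
  $Z=\{0,\infty\}$, $E=\Gamma\cdot 1$,
  $f(\gamma,u)=\gamma f_1(\gamma^{-1}u)$, and $\wh{s}$ equal to the
  constant $\gamma f_1(\infty)$ at $\gamma$.  This proves the first
  assertion.

  Constant maps give reflexivity, and composing with
  $u\mapsto u^{1-2r}$ gives symmetry.  Suppose that $s$ joins $x$ to
  $y$ and that $y\sim z$.  Choose an equivariant very free $f$ joining
  $y$ to $z$.  Proposition \ref{prop-comb}, with $Z=\{0\}$,
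  $E=\{\infty\}$ and $\wh{s}$ the constant $z$, gives $x\sim z$.

  Finally, evaluation at $(0,\infty)$ is smooth at an equivariant very
  free curve.  So the induced morphism
  $\Hom(\PP^1,Y)^\Gamma\to Y^\Gamma\times Y^\Gamma$ is smooth there
  too.  Hence $\sim$ is open in $Y^\Gamma\times Y^\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-fixed}]
  It remains to show that there is at most one class.  Discard any
  linear equations, so that $Y$ is embedded by the complete system
  $|\OO(1)|$.  By (A), $\Gamma$ acts by projective transformations.
  Since $\Gamma$ is cyclic of order prime to $p$, the action lifts to
  $k^{n+1}=V_0\oplus\dots\oplus V_{r-1}$, with $\gamma$ acting on
  $V_j$ by $\gamma^j$.  We may take the minimal generators $g_i$ of
  the ideal of $Y$ to be eigenvectors.  Extend the action on $\PP^n$
  to $\Gm$, letting $\lambda$ act on $V_j$ by $\lambda^j$, and expand
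  $$
  g_i(\lambda\cdot x)=\sum_w\lambda^wg_{i,w}(x).
  $$
  The exponents satisfy $0\leq w<rd_i$ and lie in one class modulo
  $r$, so there are at most $d_i$ of them.  Therefore the closed set
  $$
  Q=\{x\in\PP^n:\Gm\cdot x\subset Y\}
  $$
  is defined by at most $\sum d_i\leq n-1$ forms.  By (B) it is
  connected.  Its $\Gm$-fixed locus is
  $Y\cap\bigcup_j\PP(V_j)=Y^\Gamma$.  Each orbit map $\Gm\to Q$
  extends to a $\Gamma$-equivariant morphism $\PP^1\to Y$, so the two
  ends of an orbit are equivalent.

  Suppose that $Q$ contains inequivalent fixed points.  Let
  $W\subset Q$ be minimal among the closed, connected, $\Gm$-invariant
  subsets that contain two inequivalent fixed points, say $x$ and $y$.
  The irreducible components of $W$ are invariant, and any two that
  meet share a fixed point, namely an end of an orbit in their
  intersection.  So minimality forces $W$ to be irreducible.  The
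  ideal of $\{x,y\}$ is generated by eigenforms for $\Gm$, and one of
  them does not vanish on $W$.  If $\dim W\geq 2$, its zero set in $W$
  is connected by (B), contradicting minimality.  So $W$ is a curve.
  Either $W$ lies in $Y^\Gamma$, where the classes are open, or $W$ is
  the closure of an orbit with ends $x$ and $y$.  In both cases
  $x\sim y$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm-WA}} \label{sec-WA}

\mni
By Tsen's theorem $X(F)$ is nonempty.  So we may assume
$\delta\geq 1$, and then $X$ is smooth.  By properness, the theorem
says that $X(F)$ is dense in $\prod_iX(F_{b_i})$.  If $\dim X\leq 2$,
then $X$ is a linear space or a quadric with a rational point.  It is
then $F$-rational, and weak approximation is classical.  So assume
$\dim X\geq 3$.  Starting from any point of $X(F)$, the following
proposition treats $b_1,\dots,b_\delta$ one after another, and so
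proves the theorem.

\begin{prop} \label{prop-move}
  Let $b$ be one of the places $b_i$, and let $S$ be a finite set of
  other places.  Given $s\in X(F)$ and $\wh{s}\in X(F_b)$, there are
  points of $X(F)$ arbitrarily close to $\wh{s}$ at $b$ and to $s$ at
  every place in $S$.
\end{prop}

\begin{proof}
  Choose a uniformizer $t\in F$ at $b$, and let $r$ and
  $X'/k[[\tau]]$ be as in the definition of potentially good
  reduction.  The closed fiber $Y$ of $X'$ satisfies \eqref{eq-hyp}.
  Indeed, by (A) the isomorphism of generic fibers preserves $\OO(1)$.
  So it preserves the Hilbert series
  $\prod_i(1-z^{d_i})/(1-z)^{n+1}$, which determines the Fano index
  and the degrees $d_i>1$.

  Let $C$ be the smooth projective curve with function field
  $F'=F(\tau)$, $\tau^r=t$, and identify $\mathrm{Gal}(F'/F)$ with
  $\Gamma$.  There is a single point $b'\in C$ over $b$, and its
  completed local ring is $k[[\tau]]$.

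  We first spread $X'$ out over $C$.  Let
  $V=H^0(X_{F'},\omega^{-1})$.  The relative anticanonical bundle of
  $X'$ is very ample, and its sections form a $\Gamma$-stable lattice
  in $V\otimes_{F'}k((\tau))$.  Take a $\Gamma$-equivariant vector
  bundle on $C$ with generic fiber $V$, and modify it at $b'$ so that
  its completion there is this lattice.  The closure $\cX$ of $X_{F'}$
  in the associated projective bundle is an equivariant projective
  model.  Its base change to $k[[\tau]]$ is $X'$, because closure
  commutes with flat base change.

  The point $s$ extends to an equivariant section of $\cX$.  Apply (E)
  to this section.  The centers are invariant and avoid the fiber over
  $b'$.  So, replacing $\cX$ by the smooth locus of the result, we may
  assume that $\cX\to C$ is smooth and quasi-projective, still with
  section $s$ and with base change $X'$.

  Likewise $\wh{s}$ extends to an equivariant $k[[\tau]]$-point of
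  $X'$.  Both $s(b')$ and $\wh{s}(b')$ are fixed points of $Y$, so
  Theorem \ref{thm-fixed} joins them by an equivariant very free curve
  $f$.  Apply Proposition \ref{prop-comb} with $E=\{b'\}$ and with $Z$
  equal to $m$ times the preimage of $S$.  The resulting section is
  equivariant, so it is a point of $X(F')^\Gamma=X(F)$.  The model
  $\cX$ does not depend on $m$.  Hence, as $m\to\infty$, these points
  converge to $\wh{s}$ at $b$ and to $s$ at every place in $S$.
\end{proof}

\end{document}
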